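# The universal theory of a free ℚ-group is decidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a non-abelian torsion-free hyperbolic group and $A$ a subring of $\mathbb Q$. We prove that a system of $M$ triangular equations and any number of inequations that is solvable in the completion $G^A$ is solvable after adjoining at most $10M$ roots to $G$. If $A$ is recursive, we prove that the universal theory of $G^A$ is decidable.

## 1. Introduction

Throughout, $G$ is a non-abelian torsion-free hyperbolic group, $\pi$ is a set of primes, and $A=\mathbb Z[1/p:p\in\pi]$. The completion $G^A$ is the universal group containing $G$ in which every element has a unique $p$-th root for each $p\in\pi$. For $G$ free and $A=\mathbb Q$ it is Baumslag's free $\mathbb Q$-group [B1].

A *root tower* is a group obtained from $G$ by finitely many steps
$$R\ \longmapsto\ R*_{u=t^p}\langle t\rangle ,$$
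where $p\in\pi$ and $\langle u\rangle$ is maximal cyclic in $R$. Its *degree* is the product of the primes used. Root towers are torsion-free hyperbolic, embed in $G^A$ over $G$, and together exhaust $G^A$ [KM2].

### Previous results

The universal theory is decidable for free groups (Makanin [Ma]), hyperbolic groups (Sela [S], Dahmani [D], Dahmani–Guirardel [DG]) and toral relatively hyperbolic groups [D]. These results cover each root tower, but not the union $G^A$.

The best previous result I know for the union is that of Kharlampovich and Myasnikov [KM1]. For $F$ free and $\pi$ recursive, they decide systems of *equations* in $F^A$, using an unspecified recursive bound on the number of roots. They announce the hyperbolic case without proof.

The last section of the arXiv version of [KM1] suggests, also without proof, a similar reduction for inequations. The free-group problems it leads to are now decidable [DGH]. However, the reduction as given does not control inequations. Its shortening steps change the solution, and a formal root of an unknown $u$ can collapse if $u$ is already a power. For example, $x^2=y^2,\ x\ne y$ holds in $\langle y\rangle*_{y^2=x^2}\langle x\rangle$ but has no solution in $F^{\mathbb Q}$. Myasnikov and Remeslennikov ask whether free exponential groups have decidable universal theory in [Kou, Problem 13.39].

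### New results

An equation is *triangular* if it says that a product of three unknowns, inverses of unknowns, or elements of $G$ is trivial.

**Theorem A.** *Consider $M$ triangular equations and any finite set of inequations with coefficients in $G$. If they have a solution in $G^A$, they have one in a root tower of degree at most $768^M$. In particular, $10M$ roots suffice.*

The bound is independent of $G$, $\pi$ and the inequations. It is optimal up to the base. Indeed, suppose $2\in\pi$ and $a$ is a basis element of a free group $G$. The $M$ equations $x_1^2=a$, $x_{i+1}^2=x_i$ force the degree $D$ to be divisible by $2^M$, because the exponent sum in $a$ extends to a homomorphism from the tower to $\frac1D\mathbb Z$.

**Theorem B.** *If $\pi$ is recursive, there is an algorithm that decides whether a finite system of equations and inequations with coefficients in $G^A$ has a solution, and finds one if it does. Thus the universal theory of $G^A$ with constants is decidable.*

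**Corollary C.** *Let $F$ be a non-abelian free group of finite rank, and $\mathcal R$ an associative unital ring with torsion-free additive group. The universal theory of $F^{\mathcal R}$ in the language of groups, with or without constants from $F$, is decidable if and only if the set of primes invertible in $\mathcal R$ is recursive.*

### Method

We lift solutions along homomorphisms, so inequations are preserved automatically. Section 2 constructs the groups to which we lift, using a strengthening of Baumslag's big powers argument [B2]. Section 3 proves Theorem A. It uses the central triangles of [KM1] and Delzant–Potyagailo [DP], and follows cycles in links as in Louder–Touikan [LT]. Section 4 proves Theorem B by pushing forward Hom-diagrams of free groups, an idea used by Kharlampovich–Macdonald [KMac].

## 2. Groups to which solutions can be lifted

### 2.1 Background

A group is *CSA* if its maximal abelian subgroups are malnormal. Commutation is then transitive on non-trivial elements. A torsion-free group with transitive commutation has unique roots.

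By [MR], $G^A$ is torsion-free CSA. For $\pi\neq\emptyset$ it is the union of a chain of such groups
$$G=H_0<H_1<\cdots,\qquad H_n=H_{n-1}*_CB,\tag{1}$$
where at each step $C$ is a cyclic maximal abelian subgroup and $B=C\otimes A$.

Surfaces are compact and connected. A surface $\Sigma$ is *large* if $\chi(\Sigma)\le-2$ or it is a once-punctured torus. Let $\Pi(\Sigma)$ be its fundamental groupoid on a set $V$ consisting of one point on each boundary component, or of one point if $\Sigma$ is closed. A *representation* is a functor from $\Pi(\Sigma)$ to a group.

Suppose $\Sigma$ is large with non-empty boundary. Let $\alpha:\Pi(\Sigma)\to K$ be non-trivial on each boundary loop, with $\alpha(\pi_1\Sigma)$ non-abelian. The *floor* $K_\alpha$ is obtained by freely adjoining to $K$ a representation that agrees with $\alpha$ on the boundary loops. It is a graph of groups with vertex groups $K$ and $\pi_1\Sigma$ and one edge per boundary component.

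**Sela's theorem** ([S]; see [GLS, §2] for this formulation). *A non-abelian torsion-free hyperbolic group $R$ is elementarily embedded in $R*\mathbb Z$ and in every floor $R_\alpha$.*

These overgroups are hyperbolic by the Bestvina–Feighn combination theorem.

### 2.2 Pure embeddings

A *test* over $K$ is one of the following systems in an unknown $y$, with non-trivial coefficients in $K$:
$$y^p=a\quad(p\in\pi),\qquad\text{or}\qquad [yay^{-1},a']=[yby^{-1},b']=1 .$$
Call $K\le L$ *pure* if every test over $K$ that is solvable in $L$ is solvable in $K$.

For torsion-free CSA groups, purity implies that $K$ is $\pi$-isolated in $L$, and that non-conjugate centralizers remain non-conjugate. If $[a,b]\ne1$, the second test has at most one solution.

Let $\mathcal K_D$ be the class of groups $K\ge G$ with the following property. Take any finite list of conditions of the forms "$w=1$", "$w\ne1$" and "this test has no solution", where the words and coefficients are words in $G$ and some variables. If a tuple in $K$ satisfies the list, so does a tuple in a root tower of degree at most $D$.

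Equivalently, $K$ embeds purely over $G$ in an ultraproduct of such towers. Members of $\mathcal K_D$ are torsion-free CSA. The class is closed under ultraproducts, elementary extensions, and pure subgroups containing $G$. Below, $\prod$ denotes an ultraproduct and a superscript $*$ an ultrapower.

Call a finite bipartite graph of groups, with white and black vertices, *admissible* if:

- its vertex groups are torsion-free CSA, and the black ones are abelian;
- at each white vertex the incident edge groups are pairwise non-conjugate maximal abelian subgroups, apart from edges leading to trivial black groups.

In its Bass–Serre tree, attach to each white vertex a pendant black vertex for each maximal abelian subgroup of its stabilizer that is not an edge stabilizer. A *flag* is a path $(b,w,b')$ with $w$ white and $b\ne b'$.

A non-trivial element fixing a white vertex fixes exactly one neighbour. Hence flags have trivial stabilizers, and a non-trivial elliptic element $g$ fixes exactly one black vertex, denoted $\operatorname{ax}(g)$. For hyperbolic $g$, let $\operatorname{ax}(g)$ be its axis. Commuting non-trivial elements have the same set $\operatorname{ax}$. For non-commuting elements these sets are different and have bounded intersection, since otherwise their commutator would be trivial.

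**Lemma 1.** *Let $\mathcal G$ and $\mathcal G_i$ be admissible on the same graph, with the same black groups trivial, and with fundamental groups $J$ and $J_i$. Suppose the vertex and edge groups of $\mathcal G$ embed compatibly in the corresponding ultraproducts. Suppose each $G_x\le\prod G_{x,i}$ is pure, and $G_e=G_x\cap\prod G_{e,i}$ whenever the edge $e$ meets the vertex $x$. Then $J$ embeds purely in $\prod J_i$.*

*Proof.* The map of trees $T\to\prod T_i$ is locally injective. Purity ensures that pendant vertices go to pendant vertices. So $T$ is a subtree and $J$ embeds.

*Claim: an element $y\in\prod J_i$ carrying a flag of $T$ into $T$ lies in $J$.* After multiplying on both sides by elements of $J$, assume $y\in\prod G_{w,i}$, where $w$ is the white vertex of the flag. If one edge of the flag has trivial stabilizer, then $y\in G_w$. Otherwise $y$ is the unique solution of a test over $G_w$, so again $y\in G_w$.

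Suppose $y^p=a\in J$. If $a$ is elliptic, $y$ fixes $\operatorname{ax}(a)$, and purity of the vertex groups applies. Otherwise $y$ translates the axis a finite distance, and the claim applies.

Suppose $y$ solves the second test and $[a,b]\ne1$. Then $y$ carries the finite bridge or intersection of $\operatorname{ax}(a)$ and $\operatorname{ax}(b)$ to that of $\operatorname{ax}(a')$ and $\operatorname{ax}(b')$. It therefore carries the convex hull of $\operatorname{ax}(a)\cup\operatorname{ax}(b)$ into $T$. This hull contains a flag, so $y\in J$.

If $[a,b]=1$, then $[a',b']=1$, and it suffices to solve the first equation. For hyperbolic $a$, multiply $y$ by an element of $\prod\langle a_i\rangle$ so that it carries $\operatorname{ax}(a)$ into $T$, and use the claim. For elliptic $a$, the vertices $\operatorname{ax}(a)$ and $\operatorname{ax}(a')$ lie in the same $J$-orbit. This is clear for non-pendant vertices and follows from purity for pendant ones. ∎

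**Lemma 2.** *Let $R$ be torsion-free hyperbolic, and let $C_1,\dots,C_k$ be pairwise non-conjugate maximal cyclic subgroups. Let $C_j\le P_j\le C_j^*$, with $P_j$ $\pi$-isolated in $C_j^*$. Then the group $J$ obtained by amalgamating each $P_j$ to $R$ over $C_j$ embeds purely in $R^*$.*

*Proof.* The word metric makes $R^*/R$ a geodesic $0$-hyperbolic space with distances in $\mathbb Z^*/\mathbb Z$, that is, a $\mathbb Z^*/\mathbb Z$-tree. Let $x_0$ be the point $R$.

For $1\ne a=(a_i)\in R^*$, geodesics joining the boundary fixed points of the $a_i$ define a line $\ell(a)$. It depends only on the centralizer $Z(a)$ in $R^*$, and does so equivariantly. For a maximal cyclic $C\le R$, the line of $C^*$ is $C^*x_0$. Call the translates of these lines *special*. Special lines with different centralizers share at most one point, because the axes of non-commuting conjugates of two fixed elements of $R$ have uniformly bounded overlap.

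Send each white vertex $gR$ of the tree $T$ of $J$ to $gx_0$. A geodesic between white vertices becomes a concatenation of non-degenerate special segments, with consecutive segments on different lines. This concatenation is a geodesic. Thus $J$ embeds, and $Jx_0$ is closed under medians. Since $x_0$ has stabilizer $R$, we also have:

$(*)$ An element of $R^*$ sending some point of $Jx_0$ into $Jx_0$ lies in $J$.

If $a\in J$ is elliptic in $T$, then $\ell(a)$ is special and is the $Z(a)$-orbit of a point of $Jx_0$. If $a$ is hyperbolic and $x$ is a white vertex on its axis, then
$$\ell(a)=\bigcup_{m\in\mathbb Z^*}a^m[x,ax].$$
Call a point of this line a *break point* if it is not interior to a special segment of the line. The break points are exactly the translates by the $a^m$ of the white vertices of the axis.

Suppose $y^p=a\in J$. If $a$ is elliptic, then $y\in J$, because $P_j$ is $\pi$-isolated in $C_j^*$ and $C$ is $\pi$-isolated in $C^*$. Otherwise $yx$ is a break point in $[x,ax]$, and $(*)$ applies.

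Suppose $y\ell(a)=\ell(a')$ with $a,a'\in J$. Then $y\in Z(a')J$. If one of $a,a'$ is elliptic, this follows from $(*)$ applied to $y$ or $y^{-1}$. Otherwise it follows because $y$ preserves break points. This settles the second test when $[a,b]=1$.

If $[a,b]\ne1$, then $\operatorname{ax}(a)$ and $\operatorname{ax}(b)$ are different and have bounded intersection. By the descriptions above, the bridge or intersection of $\ell(a)$ and $\ell(b)$ is a segment whose endpoints are medians of points of $Jx_0$. A solution $y$ carries it to the corresponding segment for $a',b'$, so $(*)$ applies. ∎

### 2.3 Four lifting moves

Let $\mathsf T_\pi$ be the first-order theory of torsion-free groups with transitive commutation, with $p$-th roots for all $p\in\pi$, and with constants satisfying the defining relations of $G$. The group $G^A$ is a model.

Let $N$ be any model. A *$D$-pair* over $N$ is a group $K\in\mathcal K_D$ with a $G$-homomorphism $\psi:K\to N$. A *$D'$-extension* of it is a $D'$-pair $(K',\psi')$ with $K\le K'$ and $\psi'|_K=\psi$. We omit $D$ when its value is irrelevant.

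**Proposition 3.** *Let $(K,\psi)$ be a $D$-pair over $N$.*

*(a) Any $m\in N$ has a preimage in a $D$-extension.*

*(b) If $a\in K$, $\psi(a)\ne1$, and $m$ commutes with $\psi(a)$, then $m$ has a preimage commuting with $a$ in a $D$-extension.*

*(c) If $d$ is a product of primes in $\pi$, any $a\in K$ has a $d$-th root in a $dD$-extension.*

*(d) Let $\Sigma$ be large. Let $\alpha:\Pi(\Sigma)\to K$ be non-abelian on $\pi_1\Sigma$ and non-trivial on each boundary loop. Any representation in $N$ agreeing with $\psi\alpha$ on the boundary loops lifts, in a $D$-extension, to one agreeing with $\alpha$ on them.*

*Proof.* Embed $K$ purely in $\prod R_i$, where the $R_i$ are root towers of degree at most $D$. In each case below, the extension of $\psi$ to $K'$ is immediate from the axioms for $N$. We check the class of $K'$.

(a) Take $K'=K*\mathbb Z$. By Lemma 1 it is pure in $\prod(R_i*\mathbb Z)$. Apply Sela's theorem.

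(b) Let $C$ and $C_i$ be the centralizers of $a$ and $a_i$. Take $K'=K*_C(C\times A)$, which is pure in $\prod R_i*_{C_i}(C_i\times A)$. Each factor belongs to $\mathcal K_D$ by Lemma 2, since $\mathbb Z\oplus As$ is $\pi$-isolated in $\mathbb Z^*$ for $s=(n!)_n$.

(c) We may assume that $d=p$ is prime and that $a$ is not a $p$-th power. By purity, neither is $a_i$ for almost all $i$. Then $K'=K*_CC[a^{1/p}]$ is pure in the ultraproduct of the root towers $R_i*_{C_i}C_i[a_i^{1/p}]$.

(d) Suppose $\Sigma$ has boundary loops $\partial_j$, and take $K'=K_\alpha$. For almost all $i$, the representation $\alpha$ induces a floor $(R_i)_{\alpha_i}$, which belongs to $\mathcal K_D$ by Sela's theorem.

Write this floor as an admissible graph. Its white groups are $R_i$ and $\pi_1\Sigma$, and it has one black group for each conjugacy class of centralizers of the $\alpha_i(\partial_j)$. By purity these classes correspond to those in $K$. Put
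$$P_j=K\cap\prod\langle\alpha_i(\partial_j)\rangle,$$
a $\pi$-isolated subgroup of $\langle\partial_j\rangle^*$.

Describe $K_\alpha$ by the same graph, with edge groups $P_j$ at the surface vertex, and with the $P_j$ amalgamated to $\pi_1\Sigma$ there. This enlargement does not change the fundamental group, since $P_j$ already lies in the adjacent black group. The enlarged surface group is pure in $(\pi_1\Sigma)^*$ by Lemma 2. So Lemma 1 applies.

If $\Sigma$ is closed, take $K'=K*\pi_1\Sigma$. Remove a once-punctured torus from $\Sigma$ if it is orientable, and a Möbius band otherwise. If $\Phi$ is the free fundamental group of the removed piece, then $K'$ is a floor over $K*\Phi$. ∎

## 3. Proof of Theorem A

We may assume $\pi\ne\emptyset$. In this section pairs are over $G^A$, and $H$ is one of the groups in (1).

### 3.1 Complexes, cost and rank

Let $P(H)$ be the disjoint union of $H$ and the set of cyclic maximal abelian subgroups of $H$. The group $H$ acts by left multiplication and conjugation. Point stabilizers are cyclic, and the action on unordered pairs of distinct points is free.

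A *complex* $X$ over $H$ is a finite graph with the following data.

- Each vertex $v$ has a point $p_v\in P(H)$ and an element $z_v$ fixing it.
- Each oriented edge has a label $x_e\in H$, with $x_{\bar e}=x_e^{-1}$.
- There is a list of $|X|$ *triangles*. Each is a closed path $e_1e_2e_3$ with a relation
$$c_1x_{e_1}c_2x_{e_2}c_3x_{e_3}=1 .$$
Here the *corner label* $c_j$ is a power of $z_{v_j}$, and $v_j$ is the origin of $e_j$.
- Some loops with labels in $G$, at a vertex $o$ with $p_o=1$, may be designated *constants*.

A triangle determines the triple $(p_{v_1},\,c_1x_{e_1}p_{v_2},\,c_1x_{e_1}c_2x_{e_2}p_{v_3})$. It is *degenerate* if two of these points coincide.

A *lift* of $X$ to a pair $(K,\psi)$ consists of preimages $\hat z_v,\hat x_e$ satisfying the triangle relations, with $z_v^m$ read as $\hat z_v^m$. We require $\hat x_{\bar e}=\hat x_e^{-1}$, that $\hat z_v=1$ if $z_v=1$, and that $\hat x_e=x_e$ for constants. Let $\operatorname{cost}X$ be the least positive integer $c$, or $\infty$, such that every $D$-pair, for every $D$, has a $cD$-extension containing a lift. The cost does not depend on the points $p_v$.

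The *link* of $X$ is the graph whose vertices are the oriented edges of $X$. For each corner it has an edge from $\bar e_{j-1}$ to $e_j$, labelled $c_j$. Its *cover* has vertices $(h,e)$, $h\in H$, and edges from $(h,\bar e_{j-1})$ to $(hc_j,e_j)$.

A set of corners is *independent* if its preimage in the cover is a forest. Let $\operatorname{rk}X\le3|X|$ be the largest size of an independent set. Call a link component *balanced* if the product of the labels around each cycle is trivial. Since the labels in a component lie in a cyclic group,
$$\operatorname{rk}X=\#\{\text{link vertices}\}-\#\{\text{balanced components}\}.\tag{2}$$

Call $X$ *reduced* if:

- the $p_v$ lie in distinct orbits, and $z_v$ generates the stabilizer of $p_v$;
- the oriented edges $e:v\to v'$ represent distinct orbits of pairs $(p_v,x_ep_{v'})$ of distinct points.

In that case the vertices of the cover are the translates of these pairs.

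**Lemma 4.** *Every $X$ has a reduced complex $X^r$ whose triangles are the non-degenerate triangles of $X$, with $\operatorname{cost}X\le\operatorname{cost}X^r$ and $\operatorname{rk}X^r\le\operatorname{rk}X$. Its points can be any orbit representatives, subject to $p_o=1$.*

*Proof.* Take one vertex for each orbit of points of $X$, and one edge for each orbit of pairs of distinct points represented in $X$. Non-trivial constants remain constants.

Write $p_v=h_vq_v$, where $q_v$ is the representative and $h_o=1$. Let $\zeta_v$ be the chosen generator of the stabilizer of $q_v$. Then
$$z_v=h_v\zeta_v^mh_v^{-1},\qquad x_e=h_v\zeta_v^k\,x'\,\zeta_{v'}^l h_{v'}^{-1},$$
where $x'$ is an edge label of $X^r$, or is absent if the two points of $e$ coincide.

Lift the $h_v$ by Proposition 3(a), taking $\hat h_o=1$, and use these formulas to define a lift of $X$. Non-degenerate triangles give the relations of $X^r$. Degenerate ones cancel formally, because $H$ acts freely on pairs of distinct points.

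On the surviving corners, the cover for $X$ maps to the cover for $X^r$ bijectively on edges. So independence in $X^r$ implies independence in $X$. ∎

### 3.2 Descending one level

Let $X$ be reduced over $H=H'*_CB$, a step of (1), with $C=\langle u\rangle$. The Bass–Serre tree has white vertices $H/H'$ and black *$B$-vertices* $H/B$. Let $w_0$ be the white vertex $H'$.

Assign to each $p\in P(H)$, equivariantly, a pendant black vertex or an end $\bar p$.

- If $p\in H$, attach $\bar p$ at $pw_0$.
- If $p$ is an elliptic subgroup, it fixes no $B$-vertex, since $B$ is not cyclic. Attach $\bar p$ at its unique fixed white vertex.
- If $p$ is a hyperbolic subgroup, let $\bar p$ be one end of its axis.

Distinct points have distinct images. The neighbours of $w_0$ are identified with $P(H')$, the $B$-vertices corresponding to the conjugates of $C$. Choose representatives of the $H'$-orbits in $P(H')$, including $1$ and $C$. By Lemma 4, assume that each $p_v$ with $\bar p_v$ pendant is one of them.

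The group $H$ acts freely on flags, and no element reverses a flag. Assign equivariantly to each flag $\tau=(b,w,b')$ a *frame* $f(\tau)\in H$ that carries $w_0$ to $w$ and a representative neighbour of $w_0$ to $b$. The choices for different orbits of oriented flags are independent. Put
$$r(\tau)=f(\tau)^{-1}f(\bar\tau)\in H'.$$

A *joint* is a pair $(\tau,\sigma)$ of flags starting at the same $B$-vertex and passing through different white vertices. No element reverses a joint. Its label is
$$a(\tau,\sigma)=f(\tau)^{-1}f(\sigma)\in B\setminus C .$$

Each edge $e:v\to v'$ of $X$ determines the geodesic from $\bar p_v$ to $x_e\bar p_{v'}$. These geodesics and the axes of the hyperbolic $z_v$ contain finitely many orbits of flags and joints. From now on we consider only these orbits and their reverses.

Each triangle determines a tripod. Call the triangle a *star* if the centre of the tripod is a $B$-vertex.

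Define a complex $X'$ over $H'$ as follows.

- Its vertices are those $v$ with $\bar p_v$ pendant, and a vertex $C$ with $z_C=u$.
- Its oriented edges are the orbits of flags, labelled by $r$. A constant of $X$ is a single flag with the same label, and remains a constant.
- Each non-star triangle of $X$ gives a triangle. If its centre is $w$ and its legs start with $b_1,b_2,b_3$, the sides are $\tau_j=(b_j,w,b_{j+1})$ and the corner labels are $f(\bar\tau_{j-1})^{-1}f(\tau_j)$.

We identify the vertices of the $H$-cover of the link of $X'$ with flags.

Consider a corner of $X'$ between flags $\tau,\tau'$ at a $B$-vertex, with label $c$. The corresponding leg of the tripod continues with a flag $\sigma$, and
$$a(\tau,\sigma)\,a(\sigma,\tau')=c.\tag{J1}$$
A star whose legs begin with $\sigma_1,\sigma_2,\sigma_3$ gives
$$a(\sigma_1,\sigma_2)\,a(\sigma_2,\sigma_3)\,a(\sigma_3,\sigma_1)=1.\tag{J2}$$

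**Lemma 5.** *Suppose the labels $r,c,a$ and the pendant $z_v$ have preimages in a pair, compatible with reversal, that satisfy (J1), (J2) and the triangle relations of $X'$. Suppose the requirements for a lift hold for the constants and at the pendant vertices. Then $X$ lifts at no further cost.*

*Proof.* For each $v$ with $\bar p_v$ an end, choose a flag $\tau_v$ on the axis pointing away from $\bar p_v$. Change the representative $p_v$, using Lemma 4, so that $f(\tau_v)=1$. Then $z_v$ is the product of the labels $r$ and $a$ along the axis from $\tau_v$ to $z_v\tau_v$. Define $\hat z_v$ as the lifted product.

Cut the geodesic of $e:v\to v'$ near $\bar p_v$. Cut at its first flag if $\bar p_v$ is pendant, and at a far translate $z_v^m\tau_v$ otherwise. The frame there lies in $\langle z_v\rangle$. Do the same at the other end. Multiplying the quotients of consecutive frames gives
$$x_e=z_v^m\,(r\,a\,r\cdots a\,r)\,z_{v'}^n .$$
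Define $\hat x_e$ by the lifted formula. By the definition of the $\hat z_v$, it does not depend on the cuts.

In a triangle, cut the two sides along each leg at the same flag. The powers of $\hat z_v$ and the labels along that leg then cancel. The exception is a leg consisting of a single pendant edge, where the powers of $\hat z_v$ combine to the corner label of $X'$. What remains is a conjugate of (J2) or, after applying (J1), of a triangle relation of $X'$. ∎

A *track* is a class of orbits of joints under the equivalence generated by $(\tau,\sigma)\sim(\tau',\sigma)$ and $(\sigma,\tau)\sim(\sigma,\tau')$, for all relations (J1). It is *one-sided* if it contains a joint and its reverse.

**Lemma 6.** *Let $E$ be a set of relations (J1) and (J2), with $k$ of type (J2), whose right sides are powers of some $1\ne z\in C$. Assume that $z=u$, or that $k=0$ and $2\in\pi$. Given a preimage $\hat z$ in a $D$-pair, the joint labels have preimages satisfying $E$, with $\hat z$ for $z$, in a $2\cdot3^kD$-extension. If $k=0$ and no track is one-sided, a $D$-extension suffices.*

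*Proof.* Regard $E$ as an integer linear system, with one unknown per orbit of joints up to reversal. The cokernel of the rows (J1) is $\mathbb Z^s\oplus(\mathbb Z/2)^t$, and each unknown maps to a standard generator up to sign. If no track is one-sided, then $t=0$.

Each remaining row has $\ell^1$-norm at most $3$ in $\mathbb Z^s$. Bounding minors, we see that these rows create torsion of order at most $3^k$ in $\mathbb Z^s$. So the torsion of the full cokernel has exponent $d\le2\cdot3^k$. If $k=0$ then $d\le2$, and in the last case of the statement $d=1$.

In Smith normal form the system reads $\xi_j^{d_j}=z^{m_j}$ with $d_j\mid d$, and the other $\xi_j$ are unconstrained. Zero rows have zero right side, since $z$ has infinite order. Under either hypothesis $m_j/d_j\in A$; for $z=u$ this holds because $\xi_j\in B$.

Adjoin a root of $\hat z$ whose degree is the $\pi$-part of $d$, and put $\hat\xi_j=\hat z^{m_j/d_j}$. Lift the unconstrained $\xi_j$ into the centralizer of $\hat z$ by Proposition 3(b). All these elements commute, so undoing the change of variables gives the required preimages. ∎

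Thus, if $X$ has $k$ stars,
$$|X'|=|X|-k,\qquad \operatorname{cost}X\le2\cdot3^k\operatorname{cost}X'.\tag{3}$$
If $k=0$ and no track is one-sided, then $\operatorname{cost}X\le\operatorname{cost}X'$.

It remains to pay for the square roots caused by one-sided tracks when no triangle is lost. We use the rank for this.

### 3.3 The rank does not increase

Fix a point $p$ and a white vertex $w$ whose neighbour towards $\bar p$ is a $B$-vertex. Consider all translates of triangles of $X$ having vertex $p$ and centre $w$. Their corners at $p$ form a subgraph of the cover for $X'$. Call its connected components *blocks*.

The pair $(p,w)$ has trivial stabilizer. So $H$ permutes blocks freely, and the corners of a block lie in distinct orbits. All corners of a block have the same flag $\sigma$ in (J1).

For a component $\Gamma$ of the link of $X'$ at $C$, define a connected bipartite graph $I_\Gamma$. Its vertices are the vertices of $\Gamma$ and a representative $Q$ of each orbit of blocks over $\Gamma$. Each vertex of $Q$ gives an edge from $Q$ to the image of that vertex in $\Gamma$. Counting edges gives
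$$\sum_Q(|V(Q)|-1)=|V(\Gamma)|-1+b_1(I_\Gamma).\tag{4}$$

Work outwards along a spanning tree of $I_\Gamma$. We can choose the frames so that, within each block, all vertices corresponding to edges of this tree have the same frame. With this choice:

- If $b_1(I_\Gamma)=0$, all corner labels in $\Gamma$ are trivial.
- If $b_1(I_\Gamma)=1$, they are trivial except possibly at the corners of one block $Q_0$ that meet one vertex $\tau_0$ of $Q_0$. The frame of $\tau_0$ is $f_0z$, where $f_0$ is the frame of the other vertices of $Q_0$ and $z\in C$.

**Lemma 7.** *We have $\operatorname{rk}X'\le\operatorname{rk}X$. If equality holds, then $b_1(I_\Gamma)\le1$ for every $\Gamma$.*

*Proof.* Let $S$ consist of a spanning tree in each orbit of blocks, together with a largest independent set of corners at the pendant vertices of $X'$. By (2), the contribution of $\Gamma$ to $\operatorname{rk}X'$ is at most $|V(\Gamma)|-1+\min(1,b_1(I_\Gamma))$. By (4), it therefore suffices to show that $S$ is independent in $X$.

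Suppose its preimage contains a cycle with vertices $(p,q_0),\dots,(p,q_n)=(p,q_0)$. Let $w$ be the last vertex common to all the geodesics from $\bar p$ to the $\bar q_j$. Some triangle $(p,q_j,q_{j+1})$ has centre $w$, so $w$ is white. For every triangle of the cycle with another centre, $\bar q_j$ and $\bar q_{j+1}$ lie in the same direction from $w$.

Hence the corners with centre $w$ form a non-empty closed walk without repeated edges in the cover for $X'$. This walk lies either at a pendant vertex or in a single block. Both contradict the choice of $S$. ∎

**Lemma 8.** *Suppose $X$ has no stars, $\operatorname{rk}X'=\operatorname{rk}X$, and some track is one-sided. Then there is a complex $X''$ over $H'$ with*
$$|X''|=|X|,\qquad \operatorname{rk}X''\le\operatorname{rk}X+2,\qquad \operatorname{cost}X\le4\operatorname{cost}X''.$$
*Moreover $X''$ has a* free vertex*: a vertex $y$ of some triangle, with $z_y=1$ and no constants at $y$.*

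*Proof.* Choose the frames as above, and let $Y$ be a one-sided track. The first flags of its joints all lie over one link component $\Gamma$. Since $Y$ is closed under reversal, the corners of all its relations (J1) lie in $\Gamma$.

The labels of the joints of $Y$ are congruent modulo $C$. They therefore have order $2$ in $B/C$, so $2\in\pi$. If all relations of $Y$ had trivial right side, a joint label would equal its inverse, which is impossible.

By Lemma 7 it follows that $b_1(I_\Gamma)=1$ and $z\ne1$. All non-trivially labelled corners of $\Gamma$ involve the same joint $(\tau_0,\sigma)$. So all their relations belong to $Y$.

Form $X''$ from $X'$ as follows. Give the oriented edges in $\Gamma$ a new origin $y$, with $z_y=1$. Let $g$ be the oriented edge represented by $\tau_0$, and add a parallel edge $g'$ with label $zx_g$. At each exceptional corner, use $g'$ in place of $g$ on the side $\tau_0$. This absorbs the corner label, so all corner labels at $y$ are trivial.

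The link of $X'$ is recovered by identifying two pairs of link vertices, and balanced components have balanced preimages. So (2) gives the rank bound.

Given a lift of $X''$, put $\hat z=\hat x_{g'}\hat x_g^{-1}$. Apply Lemma 6 to the relations of $Y$ using $\hat z$, and to all other relations using $\hat u$. The two systems have disjoint unknowns, and each costs a factor of at most $2$. Lemma 5 now lifts $X$. ∎

### 3.4 The induction

Put $\mu(X)=2^{\operatorname{rk}X}\,96^{|X|}$.

**Proposition 9.** *Every complex over any $H_n$ satisfies $\operatorname{cost}X\le\mu(X)$.*

*Proof.* Over $H_0=G$ the cost is $1$. Assume the statement for all levels below $n$.

*Claim: a complex $Z$ over $H_{n-1}$ with a free vertex $y$ has cost at most $\mu(Z)/16$.*

Split $y$ into one vertex for each component of its link. This changes neither cost nor rank, so assume that the link at $y$ is connected.

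Suppose some triangle has a side $e:y\to v$ with $v\ne y$. Resetting $p_y=x_ep_v$ makes this triangle degenerate. Lemma 4 and induction give $\operatorname{cost}Z\le\mu(Z)/96$. Call this step *contraction*.

Otherwise $y$ is the only vertex of a component of $Z$. Cost is submultiplicative over components and $\mu$ is multiplicative, so assume that $Z$ is this component. It has no constants, so conjugating all its labels does not change its cost.

Take the least $i$ such that, after conjugation, the labels lie in $H_i$. If $i=0$, the cost is $1$. Otherwise conjugate within $H_i$ to minimize $\sum_e d(w_0,x_ew_0)$ in the tree of $H_i$. This sum is positive. Set $p_y=1$.

If a triangle is degenerate, use Lemma 4 and induction. If not, reduce and descend from $H_i$. If there is a star, (3) and Lemma 7 bound the cost by $6\mu(Z)/96$. If there is no star but some triangle of $Z'$ has both $y$ and $C$ as vertices, contraction bounds it by $2\mu(Z)/96$.

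In the remaining case each triangle is of one of two kinds. Either its three points are attached at the same white vertex, or none is attached at the centre. Triangles of different kinds share no edge. Since the link is connected and the sum is positive, all triangles are of the second kind.

Thus every geodesic $[w_0,x_ew_0]$ has length at least $4$, and the two geodesics at any corner share their first two edges. By connectivity, these geodesics, over all oriented edges $e$, share their first two edges. Moving $w_0$ along these two edges shortens each geodesic by $4$. This contradicts minimality and proves the claim.

Now let $X$ be a complex over $H_n$, reduced by Lemma 4, with $k$ stars. There are four cases.

1. If $k\ge1$, then $\operatorname{cost}X\le2\cdot3^k\mu(X')\le\mu(X)$.
2. If $k=0$ and the rank drops, then $\operatorname{cost}X\le2\mu(X')\le\mu(X)$.
3. If $k=0$ and no track is one-sided, then $\operatorname{cost}X\le\mu(X')\le\mu(X)$.
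4. Otherwise Lemma 8 and the claim give $\operatorname{cost}X\le4\mu(X'')/16\le\mu(X)$. ∎

**Proof of Theorem A.** A solution lies in some $H_n$. It defines a one-vertex complex with $M$ triangles, whose constants are the coefficients. This complex has cost at most $2^{3M}96^M=768^M$.

Starting from the pair $G\to G^A$, we obtain a solution of the equations in some $K\in\mathcal K_{768^M}$ that maps to the given solution. It satisfies the inequations because its image does. The definition of $\mathcal K_{768^M}$ finishes the proof. ∎

## 4. Proof of Theorem B

There are infinitely many root towers of a given degree. We describe the solutions in all of them by one computable formula whose solutions lift from *every* model of $\mathsf T_\pi$.

In formulas, a representation of a finitely presented group or groupoid is identified with its tuple of values on generators. Say that $m$ is *aligned* with commuting elements $a_1,\dots,a_k$ if $m=1$ or $m$ commutes with some $a_j\ne1$. Suppose the $a_j$ have commuting preimages in a pair. By Proposition 3(b), finitely many aligned elements then have preimages, in an extension, that commute with each other and with those preimages.

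### 4.1 Surfaces

Let $\operatorname{Mod}(\Sigma)$ be the mapping class group fixing $\partial\Sigma\cup V$ pointwise.

The surfaces with $\chi<0$ that are not large are called *exceptional*. They are the pair of pants, the twice-punctured projective plane, the once-punctured Klein bottle, and the closed non-orientable surface of genus $3$.

Each contains disjoint annuli and once-punctured tori whose mapping classes generate a finite-index subgroup of $\operatorname{Mod}(\Sigma)$, modulo inner automorphisms in the closed case [BC, Ko]. Take collars of the boundary components, together with a neighbourhood of the non-separating two-sided curve in the third case, and a once-punctured torus in the fourth.

**Lemma 10.** *For each $\Sigma$ one can compute a formula $\theta_\Sigma(\alpha,\beta)$ about two representations, with the following properties.*

1. *In $G^A$ it holds for $(\alpha,\alpha h)$, for all $\alpha$ and all $h\in\operatorname{Mod}(\Sigma)$.*
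2. *Let $(K,\psi)$ be a pair over $N$ and $\hat\alpha$ a representation in $K$. If $N\models\theta_\Sigma(\psi\hat\alpha,\beta)$, then $\beta$ lifts, in an extension, to a representation agreeing with $\hat\alpha$ on the boundary loops.*

*Proof.* The formula says that $\alpha$ and $\beta$ agree on the boundary loops and that the following hold.

(i) If $\alpha$ kills a boundary loop, the induced representations satisfy $\theta_{\Sigma'}$, where $\Sigma'$ is obtained by capping that component. Its base point is dropped unless it is the only one.

(ii) Suppose $\alpha(\pi_1\Sigma)$ is abelian. Conjugate both representations by the same elements at the base points, so that $\alpha$ is trivial on a fixed tree of paths joining them. Then the values of $\beta$ on generators are aligned with those of $\alpha$.

(iii) If $\Sigma$ is exceptional, then $\beta$ is obtained from $\alpha h_0$, for one of finitely many coset representatives $h_0$, by changes on the listed subsurfaces $\Sigma_0$ that satisfy $\theta_{\Sigma_0}$. In the closed case we also allow a conjugation.

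The recursion terminates, because capping annuli and once-punctured tori never produces an exceptional surface. Property 1 holds clause by clause.

For property 2, suppose first that $\hat\alpha$ kills a boundary loop. Use (i), and lift the value on a path to the dropped base point by Proposition 3(a).

Next suppose that $\hat\alpha(\pi_1\Sigma)$ is abelian, and normalize as in (ii). Then $\beta\alpha^{-1}$ is a homomorphism from $H_1(\Sigma,\partial\Sigma\cup V)$ to a torsion-free abelian group of aligned elements. Lift it on a basis modulo torsion, and multiply by $\hat\alpha$. This case includes all surfaces with $\chi\ge0$, because $K$ is torsion-free with unique roots.

In the remaining cases, use (iii) if $\Sigma$ is exceptional and Proposition 3(d) if it is large. ∎

### 4.2 Equations in free groups

We use the effective form of Razborov's description of solutions, due to Kharlampovich and Myasnikov.

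**Effective Hom-diagrams** [KM3]. *Given a finite system $W(\bar y)$ over a finitely generated non-abelian free group $F$, one can compute finitely many sequences of $F$-homomorphisms of finitely presented groups*
$$\langle F,\bar y\mid W\rangle=L_0\to L_1\to\dots\to L_m=F*F(Y),$$
*together with Grushko and abelian JSJ decompositions of $L_1,\dots,L_{m-1}$ relative to $F$. Every solution $L_0\to F$ arises from one of these sequences by inserting canonical automorphisms of the intermediate groups and ending with an $F$-homomorphism $L_m\to F$.*

A canonical automorphism is a product, in a fixed order, of one member of each of finitely many explicit families of the following types:

- **(T)** the powers of a Dehn twist along an edge, by an element $c$ centralizing the edge group;
- **(A)** the automorphisms of a free abelian vertex group that fix the isolator of its incident edge groups;
- **(S)** the mapping classes of a surface vertex;
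- **(I)** the inner automorphisms of a free factor not containing $F$.

The fixed order is possible because, modulo inner automorphisms of the factors, the twists form a finitely generated abelian normal subgroup, and automorphisms of different vertex groups commute modulo it.

**Lemma 11.** *For a finite coefficient-free system $W(\bar s,\bar y)$ one can compute a formula $\theta_W(\bar s,\bar y)$ with the following properties.*

1. *Suppose $(\bar s,\bar y)$ solves $W$ in a free group $\Phi$, and $\bar s$ is part of a basis. Then its image under any homomorphism $\Phi\to G^A$ satisfies $\theta_W$.*
2. *Let $(K,\psi)$ be a pair over $N$ and $\bar k$ any tuple in $K$. If $N\models\theta_W(\psi\bar k,\bar m)$, then $\bar m$ lifts, in an extension, to a solution of $W(\bar k,\bar y)$.*

*Proof.* In property 1, $F(\bar s)$ is a free factor of $\langle\bar s,\bar y\rangle$, with a complement of rank at most $|\bar y|$. So we may take $\Phi=F=F(\bar s,\bar z)$ with $|\bar z|=|\bar y|+2$. Compute the diagram over this $F$.

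For each family of automorphisms of $L_j$, we give a first-order relation between homomorphisms $\alpha,\beta:L_j\to N$.

- **(T)** We obtain $\beta$ by twisting $\alpha$ by an element aligned with $\alpha(c)$. That is, this element conjugates the side not containing $F$, or multiplies the stable letter.
- **(A)** We change only the values on a basis of a complement to the isolator. The new values are aligned with the $\alpha$-images of the generators of the vertex group.
- **(S)** We change only the representation of the surface, subject to $\theta_\Sigma$.
- **(I)** We conjugate the image of the free factor by an arbitrary element.

In $G^A$, each relation holds when $\beta$ is $\alpha$ precomposed with a member of the family. Conversely, suppose the relation holds in $N$ and $\alpha$ lifts to a pair. Then $\beta$ lifts to an extension, with the same restriction to $F$. This follows from Proposition 3(b) for (T) and (A), from Lemma 10 for (S), and from Proposition 3(a) for (I).

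Let $\theta_W$ say that, along one of the sequences, $(\bar s,\bar y)$ is obtained from a homomorphism $L_m\to N$ by pulling back and applying these relations in turn. Property 1 follows from the quoted theorem. For property 2, lift the homomorphism on the free group $L_m$ with $\bar s\mapsto\bar k$, and then lift each successive step. ∎

### 4.3 Towers of a given type

Call a formula $\theta(\bar x)$ *safe* for a system of equations $S(\bar x)$ over $G$ if, in every model $N$ of $\mathsf T_\pi$, every tuple satisfying $\theta$ is the image of a solution of $S$ in some pair over $N$.

**Proposition 12.** *Given $S$ and primes $p_1,\dots,p_k\in\pi$, one can compute a safe formula that holds in $G^A$ for every solution of $S$ lying in a root tower built with this sequence of primes.*

*Proof.* Add unknowns, to be quantified existentially at the end, so that $S$ consists of equations $x_1x_2x_3=1$ and $x=g$ with $g\in G$. We induct on $k$.

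For $k=0$ we use the canonical representatives of Rips and Sela ([RS]; see [KMac, §2.1]). Every solution in $G$ has representatives in the free group on the generators of $G$ such that each triangular equation gives
$$x_j=y_jm_jy_{j+1}^{-1}\qquad(j\bmod3).\tag{5}$$
Here $m_1m_2m_3=1$ in $G$. The words $m_j$ and the representatives of the coefficients come from computable finite lists.

Each choice from these lists gives a system $W$ that implies $S$ in every group containing $G$. Take the disjunction of the formulas $\exists\bar y\,\theta_W$, with the generators of $G$ substituted for $\bar s$.

For the inductive step, consider a solution in $R=R'*_{u=t^p}\langle t\rangle$. Define flags, joints and frames as in §3.2, with pendant vertices only for the elements of $R$. Let $\Phi$ be free on the orbits of flags and joints, with reversal as inversion. The labels define a homomorphism $\Phi\to R$.

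Represent $x\in R$ by the word in $\Phi$ read along the geodesic from $\bar1$ to $\bar x$. The tripod of each triangular equation gives (5) in $\Phi$, with $|m_j|\le3$ and with $m_1m_2m_3$ trivial in $R$. Degenerate triangles have all $m_j$ empty. Each non-trivial coefficient is represented by one letter.

Let $\bar s$ list the letters occurring in the $m_j$ and in the coefficients. Their number is bounded in terms of $S$. The value of $s_i$ has the form $t^{\varepsilon_i}h_i$, with $0\le\varepsilon_i<p$ and $h_i\in R'$. Let $W$ consist of (5) and the equations for the coefficients.

Let $S'(u,\bar h)$ consist of all relations of length at most $40$ satisfied by $(u,\bar h)$, together with the equations specifying those $h_i$ that represent coefficients.

Each $m_1m_2m_3$ contains at most nine powers of $t$. By the normal form theorem for amalgams, they can all be removed by two moves:

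- replace $t^{pj}$ by $u^j$;
- merge two powers of $t$ separated by a word in $u,\bar h$ that commutes with $u$.

The words in $u,\bar h$ that arise have length at most $18$. So the commutation relations used, and the final relation, belong to $S'$. Given $S'$ and $t^p=u$, both moves are valid in every group with unique roots.

There are finitely many choices of $(W,\bar\varepsilon,S')$ within these bounds. Keep those for which the two moves derive every $m_1m_2m_3=1$ from $S'$, and for which $S'$ gives the coefficient letters their correct values. This is a finite check. Let $\theta'$ be the formula for $S'$ and $p_1,\dots,p_{k-1}$. Take the disjunction, over the retained choices, of
$$\exists u,\bar h,t,\bar y\ \Big(\theta'(u,\bar h)\ \wedge\ t^p=u\ \wedge\ \theta_W\big((t^{\varepsilon_i}h_i)_i,\ \bar x,\bar y\big)\Big).$$

By construction, every solution in such a tower satisfies this formula. To see that it is safe, lift $(u,\bar h)$ by induction, then $t$ by Proposition 3(c), then $(\bar x,\bar y)$ by Lemma 11. The lifts satisfy $S'$, $t^p=u$ and $W$, and therefore $S$. ∎

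### 4.4 The algorithm

**Proof of Theorem B.** Coefficients in $G^A$ are given by expressions involving roots. Since roots are unique, we can replace them by new unknowns with defining equations. So consider $M$ triangular equations $S$ and inequations $I$ over $G$.

Use Proposition 12 for every sequence of primes in $\pi$ with product at most $768^M$. Let $\theta$ be the disjunction of the resulting formulas. We claim that
$$S\wedge I\text{ is solvable in }G^A\iff \mathsf T_\pi\cup\{\exists\bar x\,(\theta\wedge I)\}\text{ is consistent}.$$

If there is a solution, Theorem A gives one satisfying $\theta$, so $G^A$ is a model. Conversely, a tuple satisfying $\theta\wedge I$ in any model lifts to a solution of $S$ in a group of some class $\mathcal K_D$. The lift satisfies $I$ because its image does. Hence $S\wedge I$ is solvable in a root tower, and so in $G^A$.

Now run two procedures in parallel. The first enumerates root towers and tuples in them, looking for a solution. This is effective because the word and root problems are decidable in hyperbolic groups. The second enumerates first-order proofs from the recursive axioms $\mathsf T_\pi$, looking for a proof of $\neg\exists\bar x\,(\theta\wedge I)$. By the claim and the completeness theorem, exactly one procedure halts. ∎

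**Proof of Corollary C.** Let $\pi$ be the set of primes invertible in $\mathcal R$. The group $F^A$ is existentially closed in $F^{\mathcal R}$ ([BMR]; see [KM1, §9]). So Theorem B gives decidability when $\pi$ is recursive.

For the converse, we show that $p\in\pi$ exactly when some non-trivial commutator in $F^A$ is a $p$-th power. This clearly holds for $p\in\pi$.

Let $p\notin\pi$. By Jaikin-Zapirain's embedding theorem [J], every root tower over $F$ of degree prime to $p$ embeds in a free pro-$p$ group. Suppose $z^p=[x,y]\ne1$ there. The closed subgroup $E$ generated by $x,y,z$ is free pro-$p$. Its abelianization is torsion-free, so $z\in[E,E]$. Hence $E$ is free on $x,y$. It maps onto the Heisenberg group over $\mathbb Z_p$, in whose commutator subgroup $[x,y]$ is not a $p$-th power. This is a contradiction. ∎
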